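\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\si}{{\rm si}}
\newcommand{\co}{{\rm co}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\delete}{\backslash}

\title{Unavoidable Minors of Large $k$-Connected Matroids\\ over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every sufficiently large $3$-connected matroid has a large minor from a short list. The list includes the wheels and whirls, which are the basic examples of matroids with no elastic elements. It is natural to ask for a corresponding list for higher connectivity. We give one for every $k\ge 3$ and every finite field. Each sufficiently large $k$-connected matroid representable over the field has a large generalised wheel or generalised spike as a minor. These matroids fall into finitely many explicit families, and they are themselves $k$-connected up to separators of bounded size. In particular, every sufficiently large internally $4$-connected binary matroid has, up to duality, a minor isomorphic to $M(K_{4,n})$, the cycle matroid of a circular or M\"obius ladder with $n$ rungs, or a certain projection of $M(K_{3,n})$.
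\end{abstract}

\section{Introduction}

Inductive arguments for $3$-connected matroids rest on results that say when an element can be removed. Bixby's Lemma~\cite{bixby} guarantees, for each element $e$ of a $3$-connected matroid $M$, that at least one of $\co(M\delete e)$ and $\si(M/e)$ is $3$-connected. Drummond, Gershkoff, Jowett, Semple, and Singh~\cite{elastic} call $e$ \emph{elastic} if both are. They prove that elastic elements exist unless $M$ has a $4$-element fan or a $\Theta$-separator, and they observe that large wheels and whirls have none. Such results describe a single step towards a minor. The complementary question asks which minors must eventually appear. Ding, Oporowski, Oxley, and Vertigan~\cite{doov1,doov2} showed that every sufficiently large $3$-connected matroid has, up to duality, a large wheel, whirl, spike, line, or $M(K_{3,n})$ as a minor. Brettell, Jowett, Oxley, Semple, and Whittle~\cite{bjosw} name the analogue for $4$-connected matroids as the goal of an ongoing project. In this paper, we answer the question for every order of connectivity, for matroids representable over a finite field.

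There are several competing notions of higher connectivity, and we use one that is implied by each of those listed below. A set $Z$ of elements of a matroid $M$ is \emph{$(k,c)$-connected} if
$$\min\{|Z\cap X|,\,|Z-X|\}\le c$$
for all $X\subseteq E(M)$ with $\lambda(X)\le k-2$. We say $M$ is \emph{$(k,c)$-connected} if $E(M)$ is. A $k$-connected matroid is $(k,k-2)$-connected, as is a $k$-connected set in the sense of~\cite{bjosw}. Internally and weakly $4$-connected matroids are $(4,4)$-connected, and a simple vertically $k$-connected $GF(q)$-representable matroid is $(k,q^{k-2})$-connected.

Let $\F$ be a finite field. We describe an $\F$-representable matroid on $E$ by a \emph{cycle space}, that is, a subspace of $\F^E$ whose minimal non-empty supports are the circuits. A matrix is \emph{connected} if its non-zero entries form a connected bipartite graph on its rows and columns. Let $k\ge 3$ and $n\ge 2$, let $a$ and $b$ be non-negative integers with $a+b=k-1$, and let $\Theta$ be a $b\times a$ matrix over $\F$. We define two kinds of matroid of \emph{order} $k$. In each, the cycle space consists of tuples of vectors $(f_1,g_1,\ldots,f_n,g_n)$, and the coordinates of $f_j$ and $g_j$ form the $j$-th \emph{petal}.

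For the first, let $N$ be a connected $a\times b$ matrix such that $I+N\Theta$ is invertible. The cycle space of the corresponding \emph{generalised wheel} consists of the tuples for which some $\eta\in\F^a$ satisfies
\begin{equation}\label{wheel}
g_j=\eta+N(f_j+\cdots+f_n)\ \text{ for all $j$},\qquad f_1+\cdots+f_n=\Theta\eta.
\end{equation}
Each petal has exactly $k-1$ elements. If $a=b=1$, then this matroid is a wheel when $\Theta=0$ and a whirl otherwise.

For the second, let $D$ be a connected $u\times v$ matrix with $u+v\le 2k-3$, let $R$ be a $u\times a$ matrix of rank $a$, and let $C$ be a $b\times v$ matrix of rank $b$. The cycle space of the corresponding \emph{generalised spike} consists of the tuples for which some $\eta\in\F^a$ satisfies
\begin{equation}\label{spike}
g_j=Df_j+R\eta\ \text{ for all $j$},\qquad C(f_1+\cdots+f_n)=\Theta\eta.
\end{equation}
Taking $D=R=C=(1)$ gives a tipless spike. Taking $a=0$, $D=(1\ 1\ \cdots\ 1)$, and $C=I$ gives $M(K_{k,n})$. The main result of the paper is the following.

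\begin{theorem}\label{main}
Let $\F$ be a finite field, and let $k\ge 3$, $c\ge 0$, and $n\ge 3$ be integers. There is an integer $n_0$ such that every $\F$-representable matroid having a $(k,c)$-connected set of size at least $n_0$ has a minor isomorphic to a generalised wheel or a generalised spike over $\F$ of order $k$ with $n$ petals.
\end{theorem}

For fixed $\F$ and $k$, there are only finitely many choices for the defining matrices, so Theorem~\ref{main} gives a finite list of families. Part (ii) of the next proposition shows that every family on the list has the connectivity that the theorem assumes. Thus these families characterise the presence of large $(k,c)$-connected sets. Part (iii) shows that generalised wheels, like wheels, have no element that can be both deleted and contracted without serious loss of connectivity.

\begin{proposition}\label{converse}
Let $W$ be a generalised wheel or a generalised spike of order $k$ with $n$ petals. Then the following hold:
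\begin{enumerate}[{\rm (i)}]
\item $W^*$ is a matroid of the same kind, whose defining matrices are the transposes of those of $W$;
\item $W$ is $(k,8k^3)$-connected; and
\item if $W$ is a generalised wheel and $e\in E(W)$, then $W\delete e$ or $W/e$ has a $(k-1)$-separating partition in which each side contains at least $\lfloor n/2\rfloor-1$ petals.
\end{enumerate}
\end{proposition}

When $k=4$, the list is short. For even $n$, let $T_n$ be the binary matroid on the edges of $K_{3,n}$ whose cycle space consists of the edge sets in which the vertices of the $3$-vertex class all have even degree and the vertices of the $n$-vertex class all have degrees of the same parity.

\begin{corollary}\label{four}
Let $\F$ be a finite field, let $c\ge 0$, and let $n\ge 4$ be even. If $M$ is an $\F$-representable matroid with a sufficiently large $(4,c)$-connected set, then $M$ or $M^*$ has a minor isomorphic to one of the following:
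\begin{enumerate}[{\rm (i)}]
\item $M(K_{4,n})$;
\item a generalised wheel with $n$ petals and $N=(1\ 1)^T$; or
\item a generalised spike with $n$ petals, $D=(1\ 1)$, $R=(1)$, and $C=I_2$.
\end{enumerate}
Moreover, if $\F=GF(2)$, then $M$ or $M^*$ has a minor isomorphic to $M(K_{4,n})$, to $T_n$, or to the cycle matroid of the circular ladder or the M\"obius ladder with $n$ rungs.
\end{corollary}

For graphs, Oporowski, Oxley, and Thomas~\cite{oot} found the unavoidable minors for $k\in\{3,4\}$, and Geelen and Joeris~\cite{gj} found them for all $k$. Theorem~\ref{main} is a matroid counterpart of the latter result, from which we borrow the name ``generalised wheel''. For binary $4$-connected matroids, Jowett~\cite{jowett} obtained partial results in which ladders, double wheels, $M(K_{4,n})$, and a projection of $M(K_{3,n})$ already appear. Corollary~\ref{four} completes that case. For arbitrary matroids, a large $4$-connected set yields a large weakly $4$-connected minor~\cite{bjosw}, and recent work relates large $4$-tangles to large internally $4$-connected minors~\cite{bchklw}. Those results concern the connectivity of the minor rather than a list of minors.

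Our proof uses the grid theorem of Geelen, Gerards, and Whittle~\cite{ggw}. Applying the pigeonhole principle along nested separations of a matroid over a finite field is an established technique; see, for example,~\cite{ghw}. Equations (\ref{wheel}) and (\ref{spike}) describe what coding theorists call tail-biting trellises. We use the finiteness of the field in an essential way, and we do not settle the problem for arbitrary matroids. Nor do we claim that every family on our list is needed.

The paper is arranged as follows. Section~\ref{prelims} collects preliminaries on connectivity and matrices. Section~\ref{strips} introduces strips, which are the matrices that arise from long sequences of nested separations. Section~\ref{wheels} shows how a periodic strip closes up into a generalised wheel or spike, and proves Proposition~\ref{converse}. Section~\ref{petals} shows how to extract small petals from a strip. Theorem~\ref{main} and Corollary~\ref{four} are proved in Section~\ref{proofs}. Undefined terminology is that of Oxley~\cite{oxley}. From now on, $\F$ is a field with $q$ elements and $t=k-1$.

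\section{Preliminaries}\label{prelims}

\subsection*{Connectivity}

Let $M$ be a matroid on $E$. For $X\subseteq E$, we write $\lambda(X)=r(X)+r(E-X)-r(M)$. For disjoint sets $S$ and $T$, we write $\kappa(S,T)$ for the minimum of $\lambda(X)$ over all $X$ with $S\subseteq X\subseteq E-T$. Removing an element never increases $\lambda$, and lowers it by at most one. If $e\in\cl(X)-X$ is not a loop, then $\lambda_{M/e}(X)=\lambda_M(X)-1$. If $M$ is given by a cycle space, then $\lambda(X)$ is the dimension of the projection of this space onto $X$ minus the dimension of the subspace of vectors supported in $X$.

We use two published theorems. The first is Tutte's Linking Theorem (see \cite[Theorem~8.5.2]{oxley}), and the second is from~\cite{ggw}.

\begin{theorem}\label{linking}
If $S$ and $T$ are disjoint sets in a matroid $M$, then $M$ has a minor $M'$ on $S\cup T$ with $\lambda_{M'}(S)=\kappa_M(S,T)$.
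\end{theorem}

\begin{theorem}\label{grid}
For each planar graph $G$, there is an integer $\beta$ such that every $\F$-representable matroid of branch-width greater than $\beta$ has an $M(G)$-minor.
\end{theorem}

The next lemma is of a standard kind.

\begin{lemma}\label{chain}
Let $\beta$ and $\ell$ be positive integers. If $M$ has branch-width at most $\beta$ and $Z$ is a sufficiently large subset of $E$, then there are sets $X_0\subseteq X_1\subseteq\cdots\subseteq X_\ell$ and an integer $w\le\beta$ such that each $X_j-X_{j-1}$ meets $Z$, each $\lambda(X_j)$ equals $w$, and $\kappa(X_0,E-X_\ell)=w$.
\end{lemma}

\begin{proof}
Call $X_0\subseteq\cdots\subseteq X_m$ a \emph{chain} of length $m$ if each $X_j-X_{j-1}$ meets $Z$. Its \emph{width} is the largest value of $\lambda(X_j)$. Let $m_0=\ell$ and $m_w=(2m_{w-1}+1)\ell$, and suppose that $|Z|>2^{m_\beta}$. Root a branch-decomposition of width at most $\beta$ at a leaf, and walk away from the root, always entering a branch that contains the most elements of $Z$. The number of elements of $Z$ ahead falls from at least $|Z|-1$ to $1$, and no step does more than halve it. This gives a chain of length $m_\beta$ and width at most $\beta$.

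Let $w$ be least such that there is a chain of length $m_w$ and width at most $w$. If $w=0$, we are done. Otherwise, cut this chain into $2m_{w-1}+1$ consecutive chains of length $\ell$. If each of them has a set $Y$ between its first and last members with $\lambda(Y)<w$, then the sets $Y$ from the odd-numbered ones contradict the choice of $w$. So one of them has no such set, and it is the required chain.
\end{proof}

\subsection*{Matrices}

Let $A$ be a matrix over $\F$ whose rows and columns are indexed by disjoint sets with union $E$. We write $M[A]$ for the matroid represented by $[I\,|\,A]$, and take $\{(f,Af)\}$ as its cycle space. Removing a row contracts that element, removing a column deletes it, and $M[A^T]=M[A]^*$. In the cycle space, deleting an element forces its coordinate to be zero, while contracting it forgets the coordinate.

For $X,Y\subseteq E$, let $A[X,Y]$ be the submatrix formed by the rows in $X$ and the columns in $Y$. In $M[A]$,
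$$\lambda(X)=\rk A[X,E-X]+\rk A[E-X,X].$$
The \emph{graph} of $A$ has an edge $xy$ whenever $A[x,y]\ne 0$. Pivoting on a non-zero entry changes neither $M[A]$ nor the vertex sets of the components of this graph. If $A_0=A[X_0,Y_0]$ is non-singular, then pivoting on $A_0$ and removing its elements gives a minor of $M[A]$ whose matrix has entries
\begin{equation}\label{schur}
A[x,y]-A[x,Y_0]A_0^{-1}A[X_0,y].
\end{equation}

A set $X$ \emph{splits} a set $P$ if $P\cap X$ and $P-X$ are both non-empty.

\begin{lemma}\label{split}
Let $P_1,\ldots,P_m$ be disjoint $p$-element subsets of $E$ such that the matrices $A[P_i,P_i]$ are copies of one connected matrix $D$, and $A[P_i,P_j]=0$ whenever $i>j$. Then each $X\subseteq E$ splits at most $(p-1)\lambda(X)$ of these sets.
\end{lemma}

\begin{proof}
Fix a spanning tree of the graph of $D$. If $X$ splits $P_i$, then it splits the copy $\{x_i,y_i\}$ in $P_i$ of some edge $xy$ of the tree, where $x$ is a row. For a fixed edge, the indices $i$ with $x_i\in X$ and $y_i\notin X$ give a non-singular triangular submatrix of $A[X,E-X]$. Those with $x_i\notin X$ and $y_i\in X$ give one of $A[E-X,X]$. So each of the $p-1$ edges accounts for at most $\lambda(X)$ indices.
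\end{proof}

\section{Strips}\label{strips}

A \emph{strip} of width $w$ in a matrix $A$ consists of a sequence $P_1,\ldots,P_m$ of disjoint subsets of $E$, called \emph{blocks}, together with a \emph{label} for each element. The label $\rho(x)$ of a row $x$ is a row vector of length $w$, and the label $\gamma(y)$ of a column $y$ is a column vector of length $w$. The union of the blocks is the \emph{body}, and its complement $H$ is the \emph{head}. We require the following for all rows $x$ and columns $y$:
\begin{enumerate}[(S1)]
\item $A[x,y]=0$ if $x$ is in a later block than $y$;
\item $A[x,y]=\rho(x)\gamma(y)$ if $x$ is in an earlier block than $y$, or if exactly one of $x$ and $y$ is in the head; and
\item the labels of the rows in the head span $\F^w$, as do the labels of the columns in the head.
\end{enumerate}
For $Q\subseteq E$, let $\rho(Q)$ be the matrix formed by the labels of the rows in $Q$, and define $\gamma(Q)$ similarly. The \emph{weight} of $Q$ is $\rk\rho(Q)+\rk\gamma(Q)$.

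Transposing $A$ and reversing the order of the blocks gives a strip for the dual matroid. Merging consecutive blocks also gives a strip. Next, take an interval of blocks, and let $Q$ be a subset of their union that is joined by no edge to the rest of this union. The non-empty sets $Q\cap P_i$ are then the blocks of a strip with body $Q$. To see this, give the label zero to the columns in blocks before the interval, to the rows in blocks after it, and to the elements of the interval outside $Q$. We call such a strip, possibly with consecutive blocks merged, a \emph{substrip}.

\begin{lemma}\label{exists}
Let $M$ be an $\F$-representable matroid with sets $X_0\subseteq\cdots\subseteq X_\ell$ such that $\lambda(X_j)=w=\kappa(X_0,E-X_\ell)$ for all $j$. Then $M=M[A]$ for a matrix $A$ having a strip of width $w$ with blocks $P_j=X_j-X_{j-1}$.
\end{lemma}

\begin{proof}
Let $S=X_0$ and $T=E-X_\ell$. By Theorem~\ref{linking}, there is a minor $M/I\delete J$ on $S\cup T$ in which $\lambda(S)=w$. We may take $I$ independent and $J$ coindependent. Writing $I_j=I\cap X_j$, we have
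\begin{align*}
w&=r(S\cup I)+r(T\cup I)-|I|-r(M)\\
&\le r(S\cup I_j)+r(T\cup(I-I_j))-r(M)\le\lambda(X_j)=w.
\end{align*}
Thus $S\cup I_j$ spans $X_j$, and $T\cup(I-I_j)$ spans $E-X_j$. Taking $j=0$ and $j=\ell$, we also see that $I$ is skew to each of $S$ and $T$.

Regard the elements as vectors. Choose a basis $B_S\cup I\cup B_T$ of $M$, where $B_S$ is a basis of $S$ and $B_T\subseteq T$, and let $A$ be the matrix of coordinates relative to this basis. The space $G=\langle T\rangle\cap\langle S\cup I\rangle$ has dimension $\lambda(T)=w$. For each row $x$, let $\rho(x)$ be the restriction to $G$ of the $x$-coordinate.

Let $y$ be a column in $P_j$. As $y\in\langle S\cup I_j\rangle$, (S1) holds. Also $y=\gamma(y)+v$ for some $\gamma(y)\in\langle T\rangle$ and $v\in\langle I-I_{j-1}\rangle$. Then $\gamma(y)\in G$, and $A[x,y]=\rho(x)\gamma(y)$ for all $x\in B_S\cup I_{j-1}\cup B_T$. Give the columns in $S$ the label zero, and label each column in $T$ by its projection to $\langle S\cup I\rangle$ along $\langle B_T\rangle$. These projections lie in $G$, and (S2) holds. They span $G$, since the projection maps $\langle T\rangle$ onto $G$. Lastly, a vector of $G$ whose $B_S$-coordinates vanish lies in $\langle I\rangle\cap\langle T\rangle=\{0\}$. Hence (S3) holds.
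\end{proof}

\begin{lemma}\label{three}
Suppose that $A$ has a strip.
\begin{enumerate}[{\rm (i)}]
\item If $Q$ is a union of consecutive blocks, then $\lambda(Q)$ is at most the weight of $Q$.
\item Let $Q$, $Q'$, and $Q''$ be subsets of three distinct blocks, in that order, whose row labels have the same span and whose column labels have the same span. If $X$ contains $Q'$ and avoids $Q\cup Q''$, then $\lambda(X)$ is at least the weight of $Q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from (S1) and (S2). For (ii), let $H_1=H\cap X$ and $H_2=H-X$. The matrices $A[X,E-X]$ and $A[E-X,X]$ contain, respectively,
$$\begin{pmatrix}0&\rho(Q')\gamma(H_2)\\ \rho(H_1)\gamma(Q)&*\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}0&\rho(Q'')\gamma(H_1)\\ \rho(H_2)\gamma(Q')&*\end{pmatrix}.$$
So $\lambda(X)$ is at least the sum of the ranks of the four products. By (S3), the two upper products contribute at least $\rk\rho(Q')$, and the two lower products contribute at least $\rk\gamma(Q')$.
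\end{proof}

\section{Generalised Wheels and Spikes}\label{wheels}

The two kinds of matroid in Theorem~\ref{main} are instances of one construction. Let $D$, $R$, $N$, and $C$ be matrices of sizes $u\times v$, $u\times a$, $a\times b$, and $b\times v$, where $R$ has rank $a$ and $C$ has rank $b$. Let $\Lambda$ be a subspace of $\F^a\times\F^b$. For $n\ge2$, let $W_n(\Lambda)$ be the matroid whose cycle space consists of the tuples $(f_1,g_1,\ldots,f_n,g_n)$ for which some $\eta\in\F^a$ satisfies
\begin{equation}\label{general}
g_j=Df_j+R\bigl(\eta+NC(f_{j+1}+\cdots+f_n)\bigr)\ \text{ for all $j$},\qquad
\bigl(\eta,\,C(f_1+\cdots+f_n)\bigr)\in\Lambda.
\end{equation}
Denote its petals by $P_1,\ldots,P_n$. We say $\Lambda$ is \emph{full} if $\Lambda=\{(\eta,\Theta\eta):\eta\in\F^a\}$ for a matrix $\Theta$ such that $I+N\Theta$ is invertible. For full $\Lambda$, we obtain (\ref{wheel}) by taking $R=I$, $C=I$, and $D=N$, and we obtain (\ref{spike}) by taking $N=0$.

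\begin{lemma}\label{full}
In $W_n(\Lambda)$, we have $\lambda(P_1)\le a+b$, with equality if and only if $\Lambda$ is full.
\end{lemma}

\begin{proof}
Let $\Lambda_0=\{\phi:(0,\phi)\in\Lambda\}$ and $\Lambda_1=\{\eta+N\phi:(\eta,\phi)\in\Lambda\}$. As $C$ is surjective and $n\ge2$, every $f_1$ and every $(\eta,\phi)\in\Lambda$ occur together in a solution of (\ref{general}), and then
$$g_1=(D-RNC)f_1+R(\eta+N\phi).$$
Since $R$ is injective, the projection of the cycle space onto $P_1$ has dimension $v+\dim\Lambda_1$. A solution supported in $P_1$ has $\eta=0$, as $f_n$ and $g_n$ vanish. Such solutions therefore correspond to the vectors $f_1$ with $Cf_1\in\Lambda_0$, and they form a space of dimension $v-b+\dim\Lambda_0$. Hence
$$\lambda(P_1)=\dim\Lambda_1+b-\dim\Lambda_0.$$
This is at most $a+b$, with equality precisely when $\Lambda_0=\{0\}$ and $\Lambda_1=\F^a$. These two conditions force $\dim\Lambda=a$, and they hold if and only if $\Lambda$ is full.
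\end{proof}

\begin{lemma}\label{close}
Suppose that $A$ has a strip with blocks $P_1,\ldots,P_n$, where $n\ge2$, such that $A[P_j,P_j]=D$, $\rho(P_j)=RR'$, and $\gamma(P_j)=C'C$ for all $j$, with $R$ and $C$ as above. Let $N=R'C'$. If $\kappa(P_1,P_2\cup\cdots\cup P_n)\ge a+b$, then $M[A]$ has $W_n(\Lambda)$ as a minor for some full $\Lambda$.
\end{lemma}

\begin{proof}
Take a vector $(f,Af)$ in the cycle space. Let $f_j$ and $g_j$ be its parts on the columns and rows of $P_j$, and let $f_H$ be its part on the columns in the head. Put $\eta=R'\gamma(H)f_H$ and $\phi=C(f_1+\cdots+f_n)$. By (S1) and (S2), the first equation in (\ref{general}) holds, and the part of the vector on the rows in the head is $\rho(H)C'\phi+A[H,H]f_H$. Thus every coordinate in the head is a linear function of $(f_H,\phi)$.

A minor on the body is obtained by requiring some of these coordinates to vanish and then forgetting the head. It therefore equals $W_n(\Lambda)$, where $\Lambda$ consists of the pairs $(\eta,\phi)$ arising from the pairs $(f_H,\phi)$ that meet the requirement. By Theorem~\ref{linking}, some such minor has $\lambda(P_1)\ge a+b$. The result follows by Lemma~\ref{full}.
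\end{proof}

\begin{proof}[Proof of Proposition~\ref{converse}]
Write $W=W_n(\Lambda)$, where $\Lambda$ is full, and let $L=RNC$. Then $W$ is obtained from the matroid of
$$A_n=\begin{pmatrix}
D&L&\cdots&L&R\\
0&D&\cdots&L&R\\
\vdots&&\ddots&&\vdots\\
0&0&\cdots&D&R\\
C&C&\cdots&C&-\Theta
\end{pmatrix}$$
by contracting the last $a$ columns and deleting the last $b$ rows. Transposing $A_n$ and reversing the order of the petals gives a matrix of the same form. Since $I+\Theta N$ is invertible if and only if $I+N\Theta$ is, (i) follows.

Contracting the rows and deleting the columns of all but two petals gives $W_2(\Lambda)$. So, by Lemma~\ref{full}, a set that contains one petal and avoids another has connectivity at least $t$. Now let $\lambda_W(X)<t$. Then either $X$ or its complement is contained in the union of the petals split by $X$. In $M[A_n]$, we have $\lambda(X)\le 2t-1$, and each petal has at most $2t-1$ elements. By Lemma~\ref{split}, this union has at most $(2t-1)^3$ elements, and (ii) holds.

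For (iii), we may assume by (i) that $e$ is a column in $P_j$. As $\lambda(P_j)\ge t=|P_j|$, it is not a loop. Let $h=\lfloor n/2\rfloor$. If $j\le h$, let $i=j+1$ and let $X=P_{j+1}\cup\cdots\cup P_{j+h}$. Otherwise, let $i=j-1$ and let $X$ consist of $P_{j-h}\cup\cdots\cup P_{j-1}$ and the rows in $P_j$. As $D=L$, it follows from the form of $A_n$ that $\lambda_W(X)\le a+b=t$. Let $f_j$ be the unit vector at $e$, let $f_i=-f_j$, and let $\eta$ and every other $f_l$ be zero. The resulting solution of (\ref{wheel}) is supported in $X\cup\{e\}$, so $e\in\cl(X)$. Hence $\lambda_{W/e}(X)\le t-1$.
\end{proof}

\section{Petals}\label{petals}

In this section, we show how the blocks of a strip can be reduced to small petals. The first subsection provides the petals of a generalised spike, and the second those of a generalised wheel.

\subsection*{Labelled matrices}

A \emph{labelled matrix} is a matrix $D$ with row labels $\rho(x)$ and column labels $\gamma(y)$. When pivoting on an entry of $D$, we treat the row labels as additional columns and the column labels as additional rows. Thus a pivot on $D[x,y]$ replaces the label of each other row $x'$ by $\rho(x')-D[x',y]\rho(x)/D[x,y]$, and gives the new row $y$ a non-zero multiple of $\rho(x)$ as its label. Columns behave similarly. A pivot preserves connectivity and the spans of the row and column labels. A \emph{reduction} of $D$ is a labelled matrix obtained by pivoting and by removing rows and columns.

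\begin{lemma}\label{small}
Let $t\ge2$. Every connected labelled matrix of weight at least $t$ has a connected reduction of weight exactly $t$ with at most $2t-1$ elements. If $t=3$, then this reduction can be chosen so that its graph is a star whose leaves have linearly independent labels.
\end{lemma}

\begin{proof}
Let $D$ be a connected reduction of weight at least $t$ with as few elements as possible. By a \emph{form} of $D$, we mean a labelled matrix obtained from $D$ by pivots. In any form, removing a vertex that is not a cut vertex must bring the weight below $t$. Hence $D$ has weight exactly $t$, and the label of each such vertex is outside the span of the other labels on its side. In particular, each form has at most $t$ vertices that are not cut vertices.

Choose a form and a connected set $K$ of its vertices so that $|K|\le 2s-1$, where $s$ is the weight of $K$, and so that $s$ is as large as possible. A single vertex with non-zero label shows that such a choice exists. Suppose that $s<t$. Call a vertex \emph{new} if its label is outside the span of the labels of the vertices of $K$ on its side. Let $u_0,u_1,\ldots,u_l$ be a shortest path from $K$ to a new vertex. Among the forms that agree on the entries and labels of $K$, take one that minimises $l$.

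If $l\le2$, then adding the path to $K$ contradicts the choice of $s$. If $l\ge3$, pivot on $u_{l-1}u_l$. Neither of these vertices has a neighbour in $K$, and $u_l$ is adjacent to none of $u_0,\ldots,u_{l-2}$. So $K$ and the edges of $u_0,\ldots,u_{l-2}$ are unchanged. The label of $u_{l-2}$ changes by a non-zero multiple of the label of $u_l$, so $u_{l-2}$ becomes new. This contradicts the choice of $l$. Hence $s=t$ and, by minimality, $D$ has at most $2t-1$ elements.

Now let $t=3$. A connected bipartite graph with a cycle has a $2$-connected block with at least four vertices, and so has at least four vertices that are not cut vertices. Thus the graph of every form is a tree. If this tree has an edge neither end of which is a leaf, then pivoting on that edge creates a $4$-cycle. So the tree is a star, and the labels of its leaves are independent by the first paragraph.
\end{proof}

\subsection*{Letters}

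Fix a strip in $A$, and let $Q$ be a subset of its body. Let $X_0$ and $Y_0$ be sets of rows and columns in $Q$, possibly empty, such that $A_0=A[X_0,Y_0]$ is non-singular. We call $A_0$ a \emph{pivot in $Q$}. Its \emph{transfer matrix} is
$$\Omega=I-\gamma(Y_0)A_0^{-1}\rho(X_0).$$
It gives each column $y\in Q-Y_0$ and each row $x\in Q-X_0$ the \emph{new label}
$$\gamma'(y)=\gamma(y)-\gamma(Y_0)A_0^{-1}A[X_0,y],\qquad
\rho'(x)=\rho(x)-A[x,Y_0]A_0^{-1}\rho(X_0).$$
The \emph{type} $\tau(Q)$ is the set of all matrices $\Omega$, pairs $(\Omega,\gamma'(y))$, and pairs $(\rho'(x),\Omega)$ that arise in this way. Its size is bounded in terms of $q$ and $w$, and $\tau(Q')\subseteq\tau(Q)$ whenever $Q'\subseteq Q$. A \emph{letter} of $Q$ is a new label given by a pivot in $Q$ whose transfer matrix is $I$. The empty pivot shows that every label in $Q$ is a letter of $Q$.

\begin{lemma}\label{replace}
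Let $P$ be a block of a strip, and let $v$ be a letter of $P$. Then $M[A]$ has a minor whose matrix has the same strip, except that $P$ is replaced by a single element with label $v$. All entries and labels outside $P$ are unchanged.
\end{lemma}

\begin{proof}
Apply (\ref{schur}) to a pivot with $\Omega=I$ that gives some element the new label $v$, and then remove the other elements of $P$. For $x,y\notin P$, the change to $A[x,y]$ is either $0$ or $-\rho(x)(I-\Omega)\gamma(y)$, which is also $0$. By (\ref{schur}), the remaining element satisfies (S1) and (S2) with its new label.
\end{proof}

A strip is \emph{homogeneous} if, for some $j$, the union of the first $j$ blocks and the union of the remaining blocks each have the same type as the body. The \emph{letters} of a strip are those of its body.

\begin{lemma}\label{group}
Let $\tau$ be the type of the body of a homogeneous strip, and let $\Omega\in\tau$ be invertible.
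\begin{enumerate}[{\rm (i)}]
\item If $(\Omega,\gamma)\in\tau$, then $\gamma$ is a letter.
\item If $\gamma$ is a column letter, then so is $\Omega\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_1$ and $Q_2$ be the two unions in the definition. Take pivots $A_i=A[X_i,Y_i]$ in $Q_i$ with transfer matrices $\Omega_i$. Together they form the pivot
$$\begin{pmatrix}A_1&\rho(X_1)\gamma(Y_2)\\0&A_2\end{pmatrix},
\quad\text{with inverse}\quad
\begin{pmatrix}A_1^{-1}&-A_1^{-1}\rho(X_1)\gamma(Y_2)A_2^{-1}\\0&A_2^{-1}\end{pmatrix}.$$
Substituting, we find that its transfer matrix is $\Omega_1\Omega_2$. It gives a column in $Q_1$ the same new label as $A_1$ does, and it gives a column in $Q_2$ the new label from $A_2$ multiplied on the left by $\Omega_1$.

Since $\tau(Q_1)=\tau(Q_2)=\tau$, the matrices in $\tau$ are closed under multiplication. As $\F$ is finite, $\Omega^{-1}\in\tau$. Taking $(\Omega,\gamma)$ in $Q_1$ and $\Omega^{-1}$ in $Q_2$ proves (i). Taking $\Omega$ in $Q_1$ and $(I,\gamma)$ in $Q_2$ gives $(\Omega,\Omega\gamma)\in\tau$, and so (ii) follows from (i).
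\end{proof}

The \emph{letter graph} of a strip is the bipartite graph on its row letters and column letters in which $\rho$ and $\gamma$ are adjacent if $\rho\gamma\ne0$. The next lemma is the reason that the petals of a generalised wheel need only $t$ elements.

\begin{lemma}\label{span}
Let $\K$ be a component, with at least one edge, of the letter graph of a homogeneous strip. Let $V$ and $V'$ be the spans of the row letters and column letters in $\K$. If an element $u$ of the body is joined, by a path in the body, to an element with label in $\K$, then the label of $u$ is in $V$ or $V'$, according as $u$ is a row or a column.
\end{lemma}

\begin{proof}
Suppose not. Let $u_0,u_1,\ldots,u_l$ be a shortest path in the body from an element with label in $\K$ to an element whose label is outside the relevant span. This path is induced, and $l\ge1$. By duality, we may assume that $u_l$ is a column.

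A letter that is adjacent to a letter in $V$ or $V'$ is adjacent to a letter of $\K$. So each letter in $V$ or $V'$ is either in $\K$ or isolated. Hence the labels of $u_1,\ldots,u_{l-1}$ are isolated. The label of $u_l$ is not in $\K$, so no two labels on the path are adjacent in the letter graph.

Let $X_0$ be the set of rows on the path, and let $Y_0$ be the set of columns among $u_1,\ldots,u_l$, both ordered along the path. Then $A_0=A[X_0,Y_0]$ is square, and its non-zero entries are precisely those on and immediately below the diagonal. So $A_0$ is non-singular and the last entry of $A_0^{-1}e_1$ is non-zero, where $e_1$ is the first unit vector. Since $\rho(X_0)\gamma(Y_0)=0$, the transfer matrix $\Omega$ of $A_0$ satisfies $(I-\Omega)^2=0$, and so it is invertible.

If $u_0$ is a column, let $\gamma_0=\gamma(u_0)$; then $A[X_0,u_0]=\alpha e_1$ for some $\alpha\ne0$. If $u_0$ is a row, let $\gamma_0$ be a letter of $\K$ adjacent to $\rho(u_0)$; then $\rho(X_0)\gamma_0=\alpha e_1$ for some $\alpha\ne0$. The vector
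$$\gamma_1=\gamma_0-\alpha\,\gamma(Y_0)A_0^{-1}e_1$$
is the new label of $u_0$ in the first case, and is $\Omega\gamma_0$ in the second. By Lemma~\ref{group}, it is a letter. No column in $Y_0$ has its label in $\K$, so $\rho\gamma_1=\rho\gamma_0$ for every row letter $\rho$ in $\K$. Therefore $\gamma_1\in\K$. But $\gamma_1$ is the sum of a vector in $V'$ and a non-zero multiple of $\gamma(u_l)$, so $\gamma_1\notin V'$, a contradiction.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{four}}\label{proofs}

Most of the proof of Theorem~\ref{main} is contained in two lemmas. Lemma~\ref{getwheel} produces a generalised wheel, and Lemma~\ref{getspike} produces a generalised spike. In both, $M=M[A]$, the set $Z$ is $(k,c)$-connected in $M$, and $n\ge3$. A strip is \emph{marked} if each of its blocks meets $Z$. If a marked strip has at least $2c+2$ blocks, and $U_1$ is the union of the first $c+1$ of them, then
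\begin{equation}\label{cut}
\lambda(U_1\cup H_1)\ge t\quad\text{for all $H_1\subseteq H$.}
\end{equation}
In particular, by Lemma~\ref{three}(i), $U_1$ has weight at least $t$.

\begin{lemma}\label{getwheel}
Suppose that $A$ has a marked strip of width $w$ with at least $2c+2+2w(4wt+n)$ blocks. Let $\K$ be a connected subgraph of its letter graph. Suppose that each member of $\K$ is a letter of every block, and that the row and column labels in the body lie in the spans $V$ and $V'$ of the row and column letters of $\K$. Then $M$ has a minor that is a generalised wheel of order $k$ with $n$ petals.
\end{lemma}

\begin{proof}
Let $p=\dim V+\dim V'$. Then $p\le 2w$ and, by (\ref{cut}), $p\ge t$.

\begin{sublemma}\label{order}
There are letters $v_1,\ldots,v_p$ in $\K$ that form bases of $V$ and $V'$ and such that each set $\{v_1,\ldots,v_i\}$ is connected in the letter graph.
\end{sublemma}

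Start with any letter of $\K$; it is non-zero, as $\K$ is connected and $p\ge2$. For as long as possible, add a letter of $\K$ that is adjacent to a chosen letter and is outside the span of the chosen letters on its side. A letter adjacent to a letter in one of the two final spans is adjacent to a chosen letter, and so lies in the other span. As $\K$ is connected, all of its letters lie in these spans. This proves (\ref{order}).

By Lemma~\ref{replace}, we can replace blocks by single elements with any labels in $\K$, and remove the blocks that we do not need, without changing the head. We do this so that, after merging, the blocks are $2wt$ \emph{long} petals, then $n$ \emph{short} petals $P_1,\ldots,P_n$, and then $2wt$ further long petals. A long petal has one element labelled by each of $v_1,\ldots,v_p$. A short petal has one element labelled by each of $v_1,\ldots,v_t$. Within each petal, we place the rows before the columns, so the entries of the petal are the products $\rho(x)\gamma(y)$. By (\ref{order}), each petal is connected. Let $M'$ be the resulting minor.

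\begin{sublemma}\label{long}
If $X$ contains a long petal $P$ of the first group and avoids a long petal $P'$ of the last group, then $\lambda_{M'}(X)\ge t$.
\end{sublemma}

Let $H_1=H\cap X$ and $H_2=H-X$. For labelled sets $Q$ and $Q'$, put
$$F(Q,Q')=\rk\begin{pmatrix}\rho(Q)\gamma(Q')&\rho(Q)\gamma(H_2)\\ \rho(H_1)\gamma(Q')&A[H_1,H_2]\end{pmatrix}
+\rk\begin{pmatrix}0&\rho(Q')\gamma(H_1)\\ \rho(H_2)\gamma(Q)&A[H_2,H_1]\end{pmatrix}.$$
Then $\lambda_{M'}(X)\ge F(P,P')$. Let $U_2$ be the complement of $U_1$ in the body of the original strip. By (\ref{cut}), $F(U_1,U_2)=\lambda_M(U_1\cup H_1)\ge t$. The labels in each of $P$ and $P'$ span $V$ and $V'$. So the two matrices for $(U_1,U_2)$ are obtained from those for $(P,P')$ by multiplying on the left and right. Hence $F(P,P')\ge F(U_1,U_2)$, and (\ref{long}) holds.

\begin{sublemma}\label{short}
$\kappa_{M'}(P_1,P_2\cup\cdots\cup P_n)\ge t$.
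\end{sublemma}

Suppose that $X$ contains $P_1$, avoids $P_2$, and has $\lambda_{M'}(X)<t$. By Lemma~\ref{split}, $X$ splits fewer than $2wt$ long petals. So there are unsplit long petals $P$ and $P'$ in the first and last groups, respectively. Each contains a subset labelled by $v_1,\ldots,v_t$. If $P$ avoids $X$, then Lemma~\ref{three}(ii), applied to this subset of $P$ and to $P_1$ and $P_2$, gives $\lambda_{M'}(X)\ge t$. If $P'\subseteq X$, then the same lemma, applied to the complement of $X$ with $P_1$, $P_2$, and this subset of $P'$, gives the same contradiction. Thus $P\subseteq X$ and $P'$ avoids $X$, contradicting (\ref{long}). Hence (\ref{short}) holds.

Now pass to the substrip with blocks $P_1,\ldots,P_n$. The row labels of a short petal are independent, as are its column labels. So Lemma~\ref{close} applies with $R=I$, $C=I$, and $a+b=t$. Here $D=N=\rho(P_1)\gamma(P_1)$ is connected, so the minor given by that lemma is a generalised wheel of order $k$.
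\end{proof}

\begin{lemma}\label{getspike}
Suppose that $A$ has a marked strip of width $w$ whose number of blocks is sufficiently large in terms of $q$, $w$, $k$, $c$, and $n$. Suppose that each $A[P_j,P_j]$ is connected, that the row labels and the column labels of every block span the same two spaces, and that $\rho(x)\gamma(y)=0$ for all $x$ and $y$ in the body. Then $M$ has a minor that is a generalised spike of order $k$ with $n$ petals. Moreover, if $k=4$, then the graph of its matrix $D$ is a star whose leaves have linearly independent labels.
\end{lemma}

\begin{proof}
Each block has the same weight as $U_1$, which is at least $t$. All entries between distinct blocks are zero. Consequently, a pivot inside a block changes only the entries and labels of that block and the entries of $A[H,H]$, and the result is again a strip with the same label spaces.

Reduce each block by Lemma~\ref{small}. There are boundedly many labelled matrices with at most $2t-1$ elements, so $n$ of the reduced blocks are copies of a single connected labelled matrix $D$ of weight $t$. Call them $P_1,\ldots,P_n$, and remove the others. Since all products of labels in the body vanish, these blocks form a strip in any order. Placing $P_1$ between $P_2$ and $P_3$, we deduce by Lemma~\ref{three}(ii) that $\kappa(P_1,P_2\cup\cdots\cup P_n)\ge t$.

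Write $\rho(P_1)=RR'$ and $\gamma(P_1)=C'C$, where $R$ has $a=\rk\rho(P_1)$ columns and $C$ has $b=\rk\gamma(P_1)$ rows. Then $RR'C'C=0$, so $R'C'=0$. The result now follows by Lemma~\ref{close}.
\end{proof}

We now combine these lemmas to prove Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z$ be a sufficiently large $(k,c)$-connected set in an $\F$-representable matroid $M$.

We first show that some generalised wheel of order $k$ with $n$ petals is the cycle matroid of a planar graph. Let $a=\lceil t/2\rceil$, $b=\lfloor t/2\rfloor$, and $\Theta=0$. Let $N$ have entries $1$ on the diagonal, $-1$ immediately below it, and $0$ elsewhere. Then $N$ is connected and injective, so (\ref{wheel}) is equivalent to the equations $g_j-g_{j+1}=Nf_j$ with subscripts read modulo $n$. These equations define the flows in the following graph. Take $a$ concentric $n$-cycles, join corresponding vertices of consecutive cycles and, if $a=b$, join a hub to every vertex of the innermost cycle. This graph is planar. So, by Theorem~\ref{grid}, we may assume that $M$ has branch-width at most some $\beta=\beta(q,k,n)$.

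Choose $\mu\ge2$, $\nu$, and $\sigma$ so that, for all $w\le\beta$, the following hold: $\mu$ blocks suffice in Lemmas~\ref{getwheel} and~\ref{getspike}; $\nu$ is at least $q^w$ plus the number of pairs of subspaces of $\F^w$; and every type has size at most $\sigma$. Put $\ell_s=(\mu\nu)^s$. By Lemmas~\ref{chain} and~\ref{exists}, $M=M[A]$ for a matrix $A$ having a marked strip of some width $w\le\beta$ with $\ell_\sigma$ blocks.

Let $s$ be least such that $A$ has a marked strip of width $w$ with at least $\ell_s$ blocks whose body has a type $\tau$ of size at most $s$. Fix such a strip. As $I\in\tau$, we have $s\ge1$. By the choice of $s$, we have the following.

\begin{sublemma}\label{same}
The body of every marked substrip with at least $\ell_{s-1}$ blocks has type $\tau$.
\end{sublemma}

In particular, the strip is homogeneous. Let $\Gamma$ be the graph of $A$ restricted to the body. Choose an element $z_j$ of $Z$ in each block $P_j$, and let $K_j$ be the component of $\Gamma$ containing $z_j$. If some label in $K_j$ is not isolated in the letter graph, then colour $j$ by a component $\K$ of the letter graph that has an edge and contains a label in $K_j$. Otherwise, colour $j$ by the pair of spaces spanned by the row labels and the column labels in $K_j$. There are at most $\nu$ colours, so some colour is given to a set $J$ of at least $\mu\ell_{s-1}$ indices.

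First suppose that this colour is a component $\K$. Let $U$ be the union of the components $K_j$ with $j\in J$. Then $U$ is the body of a substrip and, by Lemma~\ref{span}, its labels lie in the spaces spanned by the letters of $\K$. Merge consecutive blocks of this substrip to obtain $\mu$ blocks, each containing at least $\ell_{s-1}$ of the elements $z_j$. Each of these blocks is itself the body of a marked substrip with at least $\ell_{s-1}$ blocks. By (\ref{same}), it has type $\tau$, and so each member of $\K$ is one of its letters. Thus, by Lemma~\ref{getwheel}, $M$ has the required generalised wheel as a minor.

Now suppose that the colour is a pair of spaces. For each $j\in J$, all labels in $K_j$ are isolated. So, by (S1) and (S2), $K_j\subseteq P_j$. The sets $K_j$ with $j\in J$ are therefore the blocks of a marked substrip satisfying the hypotheses of Lemma~\ref{getspike}, and $M$ has the required generalised spike as a minor. This completes the proof of the theorem.
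\end{proof}

It remains to identify the matroids that arise when $k=4$.

\begin{proof}[Proof of Corollary~\ref{four}]
Apply the proof of Theorem~\ref{main} with $k=4$ and $n+2$ petals, noting that a petal can be removed by contracting its rows and deleting its columns. By Proposition~\ref{converse}(i), we may transpose the defining matrices at the cost of replacing $M$ by $M^*$.

For a generalised wheel, we may thus assume that $(a,b)=(2,1)$. Both entries of $N$ are non-zero, and scaling coordinates gives (ii). For a generalised spike, Lemma~\ref{getspike} allows us to assume that $D$ has a single row, that its entries are non-zero, and that $C$ is square and invertible. After scaling, and after multiplying the second equation of (\ref{spike}) by $C^{-1}$, we may assume that the entries of $D$ are all $1$ and that $C=I$. Since $D$ has one row, $a\le1$. If $a=0$, then $b=3$, and (\ref{spike}) defines the flows in a complete bipartite graph with a $4$-vertex class, so (i) holds. If $a=1$, then $b=2$, and rescaling $\eta$ gives (iii).

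Now let $\F=GF(2)$. In (ii), write $\Theta=(\theta\ \theta')$. As $\det(I+N\Theta)=1+\theta+\theta'$, we have $\theta=\theta'$. The equations $g_j=\eta+N(f_j+\cdots+f_n)$ describe the flows in a ladder with rungs $f_1,\ldots,f_n$, where $g_1$ enters the two rails at one end and $\eta$ leaves them at the other. If $\theta=0$, then the second equation of (\ref{wheel}) says that $g_1=\eta$, and we have the circular ladder. If $\theta=1$, then it says that $g_1$ is $\eta$ with its two coordinates interchanged, and we have the M\"obius ladder.

In (iii), write the coordinates of the $j$-th petal as $f_j$, $f_j'$, and $g_j$. Then
$$f_j+f'_j+g_j=\eta\ \text{ for all $j$},\qquad \sum_j f_j=\theta\eta,\qquad \sum_j f'_j=\theta'\eta.$$
Deleting $f'_j$ and $g_j$ forces $f_j=\eta$. If we then contract $f_j$, the effect is to remove a petal and add $1$ to $\theta$. Similarly, we can remove a petal and add $1$ to $\theta'$. Starting with $n+2$ petals, we can therefore obtain $n$ petals with $\theta=\theta'=0$. As $n$ is even, the equations then imply that $\sum_j g_j=0$, and they define the cycle space of $T_n$.
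\end{proof}

\end{document}
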